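\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\begin{document}

\title{Packing and Covering from One Differential Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a single short proof of Young's iteration bounds for generalized
  packing, packing, and covering, with the original constants and dual
  guarantees. Each update of his algorithm is an exact step of the equation
  $r'=r(1-r)$. The three bounds come from three tangent lines of the
  parabola $r(1-r)$, and their constants are areas.
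\end{abstract}

\section{Introduction}

\paragraph{Oblivious Rounding:}
Young \cite{Young95} obtained algorithms for packing and covering problems
by derandomizing the rounding of an unknown optimal solution. They keep a
weight on each constraint, optimize against the weights, and update the
weights multiplicatively. His main result bounds the number of iterations
needed to bring the primal value and the average dual value within
$\epsilon$ of each other.

\paragraph{The Usual Proof:}
The shortest proof we know bounds the total weight from above and below.
With $\alpha=e^\theta-1$ and $z\in[0,1]$, it needs three scalar estimates:
\[
  1+\alpha z\ \ge\ e^{\theta z},\qquad
  1+\alpha z\ \le\ e^{\alpha z},\qquad
  1+\alpha z\ \le\ e^{\theta z+\theta^2/8}.
\]
The last is Hoeffding's lemma, which has its own proof by differentiation
and Taylor's theorem. The estimates give separate additive and
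multiplicative regret bounds, which are then tuned for each problem.

\paragraph{What Is Simpler:}
We let the derivative behind Hoeffding's lemma do the work of all three
estimates. That leaves one lemma for all three problems, with no case
analysis in its proof. The lemma also supplies the step sizes and
constants. The entire argument is in
\S\S\ref{example-sec}--\ref{packing-sec} and uses only elementary calculus.

The gain is a modest one, and it concerns the theorem as a whole. We keep
the usual step in which the weights telescope. For packing alone, or
covering alone, the usual proof is as short as ours.

\paragraph{Problem Definitions:}
We are given a convex set $P\subseteq\R^n$, an affine map $f:P\to\R^m$, and
numbers $L$ and $\omega>0$ (the \emph{width}) with
$L\le f_j(x)\le L+\omega$ for all $j$ and all $x\in P$. An \emph{oracle}
takes weights $y\ge0$ and returns a point $x\in P$ minimizing
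$\sum_j y_jf_j(x)$, along with $f(x)$. One call settles the case $m=1$, so
assume $m\ge2$.

\emph{Generalized packing} asks for
$\lambda^*=\min_{x\in P}\max_j f_j(x)$, and \emph{packing} is the case
$L\ge0$. \emph{Covering} asks for $\lambda^*=\max_{x\in P}\min_j f_j(x)$,
again with $L\ge0$; here the oracle maximizes. The error parameter is
$\epsilon>0$. For packing and covering we assume $\lambda^*>0$, and for
covering, $\epsilon<1$.

\paragraph{The Algorithm:}
Figure~\ref{alg-fig} gives the algorithm, and Table~\ref{results} gives its
step size $\theta$. For covering, run it on $-f$, with lower bound
$-L-\omega$. Write $z=(f_j(x_t)-L)/\omega$. Up to a factor shared by all
the weights, $y_j$ is multiplied in the three problems by
$1+(e^{4\epsilon/\omega}-1)z$, by $1+\epsilon z$, and by $1-\epsilon z$.
These are Young's updates (he normalizes the last two as if $L=0$).

\begin{figure}[t]
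  \begin{tabbing}
    99. \=\hspace{3ex}\=\kill
    \textsc{Reweight}$(P,f,L,\omega,\theta,T)$\\
    1.\> $y_j\leftarrow1$\quad($j=1,\ldots,m$)\\
    2.\> \textbf{for} $t=1,\ldots,T$\\
    3.\>\> $x_t\leftarrow$ the oracle's answer to $y$\\
    4.\>\> $v_t\leftarrow\sum_j y_jf_j(x_t)\big/\sum_j y_j$\\
    5.\>\> $y_j\leftarrow y_j\,\big[1+(e^\theta-1)(f_j(x_t)-L)/\omega\big]$
           \quad($j=1,\ldots,m$)\\
    6.\> \textbf{return} $\bar x=\frac1T\sum_t x_t$
  \end{tabbing}
  \caption{One algorithm for the three problems.}
  \label{alg-fig}
\end{figure}

\begin{table}[t]
  \[
  \renewcommand{\arraystretch}{2.2}
  \begin{array}{rccl}
    & \text{step }\theta & \text{iterations} & \text{guarantee}\\ \hline
    \text{generalized packing:} & 4\epsilon/\omega
      & \ceil{\dfrac{\omega^2\ln m}{2\epsilon^2}}
      & \bar\lambda\le\bar v+\epsilon\\
    \text{packing:} & \ln(1+\epsilon)
      & \ceil{\dfrac{(1+\epsilon)\,\omega\ln m}{\lambda^*\,b(\epsilon)}}
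      & \bar\lambda\le(1+\epsilon)\bar v\\
    \text{covering:} & -\ln(1-\epsilon)
      & \ceil{\dfrac{\omega\ln m}{\lambda^*\,b(-\epsilon)}}
      & \bar\lambda\ge(1-\epsilon)\bar v
  \end{array}
  \]
  \caption{The bounds. Here
    $b(\epsilon)=(1+\epsilon)\ln(1+\epsilon)-\epsilon$.}
  \label{results}
\end{table}

\paragraph{Dual Solutions:}
Let $\bar\lambda=\max_j f_j(\bar x)$ and $\bar v=\frac1T\sum_t v_t$. The
number $v_t$ is the value of $y$ as a dual solution. No weighted average
exceeds the maximum, so
\begin{equation}\label{weak}
  v_t\ \le\ \lambda^*\ \le\ \bar\lambda .
\end{equation}
For covering we report values in terms of $f$ rather than $-f$. Thus
$\bar\lambda=\min_j f_j(\bar x)$, and (\ref{weak}) is reversed.

\paragraph{Quality of Solutions:}
The theorem below is Table~1 of \cite{Young95}, in the primal-dual form
given in \S6 of that paper. By (\ref{weak}), it implies that $\bar\lambda$
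and $\bar v$ both approximate $\lambda^*$.

\begin{theorem}[Young]\label{main}
  For each of the three problems, if $T$ is at least the number of
  iterations in Table~\ref{results}, then the corresponding guarantee
  holds.
\end{theorem}

\paragraph{Complexity:}
The step size does not involve $\lambda^*$. So one need not know
$\lambda^*$: maintain $\bar\lambda$ and $\bar v$, and stop when the
guarantee first holds. Apart from the oracle call, an iteration consists of
coordinatewise arithmetic, sums, and a maximum. This takes $O(m)$
operations and $O(\log m)$ time on an EREW-PRAM. If $P$ is the simplex and
$f$ is given by a matrix, the oracle is a matrix-vector product followed by
a minimum, for $O(nm)$ operations and $O(\log nm)$ time.

\paragraph{Granularity:}
The output is the unweighted average of $T$ oracle answers. In a zero-sum
matrix game these can be taken to be pure strategies. The output is then an
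$\epsilon$-optimal strategy that is uniform on a multiset of
$\lceil\omega^2\ln m/(2\epsilon^2)\rceil$ pure strategies.

\section{Related Work}

Plotkin, Shmoys, and Tardos \cite{PST95} gave earlier algorithms in this
oracle model. Klein and Young \cite{KY15} showed that the order of the
packing and covering bounds is optimal for a range of parameters.

The usual proof appears in \cite[\S6]{Young95} and, in learning theory, in
the work of Littlestone and Warmuth \cite{LW94} and Freund and Schapire
\cite{FS99}. Arora, Hazan, and Kale \cite{AHK12} survey it. Concise
versions with sharp constants are in Cesa-Bianchi and Lugosi
\cite[Theorems 2.2 and 2.4]{CBL06} and de Rooij et al.\
\cite[\S2.1]{RVGK14}. These are the proofs closest to ours, and the
telescoping inequality (\ref{share}) comes from this line of work.

Equation (\ref{logistic}) is the computation in Hoeffding's proof of his
lemma \cite{Hoeffding63}. Integrating a differential inequality for such a
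function is also a familiar device; see, e.g., Bach \cite{Bach10}. Sorin
\cite{Sorin09}, Kwon and Mertikopoulos \cite{KM17}, and Chekuri, Jayram,
and Vondr\'ak \cite{CJV15} analyze multiplicative weights in continuous
time and then account for discretization. Here the interpolation is exact,
and the same equation governs a single weight and the total. What we add is
this use of the equation, together with Lemma~\ref{area}, which treats the
three problems at once. We have not seen that argument elsewhere.

\section{Introductory Example: A Single Iteration}\label{example-sec}

Suppose $L=0$ and $\omega=1$. For $z\in[0,1]$ and $s\ge0$, let
\[
  w_z(s)=1-z+ze^s .
\]
Iteration $t$ multiplies $y_j$ by $w_z(\theta)$ with $z=f_j(x_t)$. Since
$w_z$ is affine in $z$, it multiplies the total $\sum_k y_k$ by
$w_z(\theta)$ with $z=v_t$.

Regard $s$ as time, running from $0$ to $\theta$ during the iteration. The
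growth rate $r_z=w_z'/w_z=ze^s/(1-z+ze^s)$ lies in $[0,1]$, and
$\ln w_z(\theta)=\int_0^\theta r_z\,ds$. From $w_z''=w_z'$ we get
\begin{equation}\label{logistic}
  r_z(0)=z,\qquad r_z'=r_z(1-r_z).
\end{equation}
So a growth rate never falls, and it can rise only at a limited speed.

To illustrate, take $\theta=4\epsilon$ and a constraint with
$f_j(x_t)\ge v_t+\epsilon$. Its weight grows at rate at least
$v_t+\epsilon$. The total grows at rate at most $v_t+s/4$. The logarithm of
its \emph{share} $y_j/\sum_k y_k$ therefore gains at least the area of a
triangle with base $4\epsilon$ and height $\epsilon$, which is
$2\epsilon^2$. Over the whole run it must gain less than $\ln m$. This is
the source of the bound $\ln m/(2\epsilon^2)$.

\section{The Area Bound}\label{area-sec}

Let $\omega=1$. Call an affine function $\psi$ a \emph{speed limit} if
\[
  \psi(u)\ \ge\ (u-L)(L+1-u)\qquad\text{for all } u\in[L,L+1].
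\]
The following lemma holds for any step size $\theta>0$ and any answers
$x_t\in P$, optimal or not.

\begin{lemma}\label{area}
  Let $\psi$ be a speed limit, let $\rho$ satisfy $\rho'=\psi(\rho)$ and
  $\rho(0)\ge\bar v$, and let
  $A=\int_0^\theta\big(\rho(\theta)-\rho(s)\big)\,ds$.
  If $TA\ge\ln m$, then $\bar\lambda<\rho(\theta)$.
\end{lemma}

\begin{proof}
  Translating $f$, $\rho$, and the argument of $\psi$ together changes
  neither the weights nor $A$, so assume $L=0$. Fix $j$ with
  $f_j(\bar x)=\bar\lambda$. Average the growth rates of $y_j$ and of the
  total over the iterations:
  \[
    p(s)=\frac1T\sum_t r_{f_j(x_t)}(s),\qquad
    d(s)=\frac1T\sum_t r_{v_t}(s).
  \]
  The share of $j$ starts at $1/m$ and ends below $1$. Taking logarithms,
  \begin{equation}\label{share}
    T\int_0^\theta(p-d)\,ds\ <\ \ln m .
  \end{equation}
  By (\ref{logistic}), $p\ge p(0)=\bar\lambda$. Also by (\ref{logistic}),
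  since $\psi$ is affine, $d'\le\psi(d)$. If $\psi$ has slope $\gamma$,
  then $e^{-\gamma s}(d-\rho)$ is therefore non-increasing. It starts at
  $\bar v-\rho(0)\le0$, so $d\le\rho$. Thus
  \[
    \int_0^\theta(\bar\lambda-\rho)\,ds
    \ \le\ \int_0^\theta(p-d)\,ds
    \ <\ \frac{\ln m}{T}
    \ \le\ \int_0^\theta(\rho(\theta)-\rho)\,ds,
  \]
  and so $\bar\lambda<\rho(\theta)$.
\end{proof}

\section{Packing and Covering Bounds}\label{packing-sec}

\subsection{Three Speed Limits:}
Keep $\omega=1$. The factors $u-L$ and $L+1-u$ are non-negative and sum to
$1$. Their product is thus at most $1/4$, and at most either factor. For
packing, the first factor is at most $u$. For covering, the range of $-f$
is $[-L-1,-L]$, so the second factor is $-L-u\le-u$. This gives one speed
limit for each problem. In each case $\theta$ is the time that $\rho$ takes
to use up the allowed error:
\[
  \renewcommand{\arraystretch}{1.3}
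  \begin{array}{rccccc}
    & \psi(u) & \rho(s) & \theta & \rho(\theta) & A\\ \hline
    \text{generalized packing:} & 1/4 & q+s/4 & 4\epsilon
      & q+\epsilon & 2\epsilon^2\\
    \text{packing:} & u & qe^{s} & \ln(1+\epsilon)
      & (1+\epsilon)q & q\,b(\epsilon)\\
    \text{covering (on $-f$):} & -u & -qe^{-s} & -\ln(1-\epsilon)
      & -(1-\epsilon)q & q\,b(-\epsilon)
  \end{array}
\]
The first area is the triangle of \S\ref{example-sec}. The other two are
$q$ times
\[
  \int_0^\theta(e^\theta-e^s)\,ds=(1+\epsilon)\ln(1+\epsilon)-\epsilon
  \quad\text{and}\quad
  \int_0^\theta(e^{-s}-e^{-\theta})\,ds=(1-\epsilon)\ln(1-\epsilon)+\epsilon .
\]
Apply Lemma~\ref{area} to each row, with $q=\bar v$ in the first. To handle
general $\omega$, first divide $f$, $L$, and $q$ by $\omega$, and in the
first row divide $\epsilon$ as well.

\begin{corollary}\label{rows}
  With the step sizes of Table~\ref{results}, and for any answers
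  $x_t\in P$:
  \begin{enumerate}
  \item[(a)] In generalized packing, if $2\epsilon^2T\ge\omega^2\ln m$,
    then $\bar\lambda<\bar v+\epsilon$.
  \item[(b)] In packing, if $q\ge\bar v$ and
    $Tq\,b(\epsilon)\ge\omega\ln m$, then $\bar\lambda<(1+\epsilon)q$.
  \item[(c)] In covering, if $q\le\bar v$ and
    $Tq\,b(-\epsilon)\ge\omega\ln m$, then $\bar\lambda>(1-\epsilon)q$.
  \end{enumerate}
\end{corollary}

\subsection{Proof of Theorem~\ref{main}:}
Generalized packing is (a). Covering is (c) with $q=\bar v\ge\lambda^*$.
For packing, use (b) with $q=\max\{\bar v,\ \lambda^*/(1+\epsilon)\}$ to
get $\bar\lambda<\max\{(1+\epsilon)\bar v,\ \lambda^*\}$. Since
$\bar\lambda\ge\lambda^*$, this forces $\bar\lambda<(1+\epsilon)\bar v$.
\qed

\medskip
If only the primal guarantee $\bar\lambda\le(1+\epsilon)\lambda^*$ is
wanted, take $q=\lambda^*$ in (b). This saves the factor $1+\epsilon$ in
the number of iterations, as in \cite[\S5]{Young95}.

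\section{Using an Approximate Oracle}

Young's two extensions follow from the same corollary. Let $v_t^*$ be the
value that $v_t$ would have if the $t$-th query were answered exactly, and
let $\bar v^*$ be the average of these values. For $\delta_1,\delta_2\ge0$,
an oracle is \emph{$(\delta_1,\delta_2)$-approximate} if it always achieves
$v_t\le(1+\delta_1)v_t^*+\delta_2$. For covering, the requirement is
$v_t\ge(1-\delta_1)v_t^*-\delta_2$, and we assume that
$\mu=(1-\delta_1)\lambda^*-\delta_2$ is positive.

\begin{proposition}
  With such an oracle, Theorem~\ref{main} remains true if $\mu$ replaces
  $\lambda^*$ in the iteration bound for covering. In particular, the three
  problems have the respective guarantees
  \begin{align*}
    \bar\lambda&\le(1+\delta_1)\bar v^*+\delta_2+\epsilon,\\
    \bar\lambda&\le(1+\epsilon)\big[(1+\delta_1)\bar v^*+\delta_2\big],\\
    \bar\lambda&\ge(1-\epsilon)\big[(1-\delta_1)\bar v^*-\delta_2\big].
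  \end{align*}
\end{proposition}

\begin{proof}
  The proof of the theorem used exactness only to get $\bar v\ge\lambda^*$
  for covering. There we now have $v_t^*\ge\lambda^*$, and hence
  $\bar v\ge\mu$. The displayed bounds follow by averaging the oracle's
  inequality over $t$.
\end{proof}

\section{Integer Packing and Covering}

Suppose the oracle is exact and returns extreme points of $P$. An integer
solution is a multiset of such points. The \emph{load} of
$\{x_1,\ldots,x_T\}$ on constraint $j$ is
$\sum_t f_j(x_t)=Tf_j(\bar x)$.

\begin{proposition}
  In packing, if $b(\epsilon)\ge\omega\ln m$ and $1\le T\le1/\lambda^*$,
  then all loads are below $1+\epsilon$. In covering, if
  $b(-\epsilon)\ge\omega\ln m$ and $T\ge1/\lambda^*$, then all loads are
  above $1-\epsilon$.
\end{proposition}

\begin{proof}
  Take $q=1/T$ in Corollary~\ref{rows}. For packing,
  $q\ge\lambda^*\ge\bar v$. For covering, $q\le\lambda^*\le\bar v$.
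\end{proof}

Under these conditions on $\epsilon$, a packing run that halts just before
some load exceeds $1+\epsilon$ collects at least $\floor{1/\lambda^*}$
points. A covering run that halts once every load reaches $1-\epsilon$
collects at most $\ceil{1/\lambda^*}$. These are the guarantees of
\cite[\S8]{Young95}.

\section{Conclusion}

\paragraph{Three tangents:}
When the range of $f$ is translated to $[0,1]$, every tangent
$\psi(u)=c^2+(1-2c)u$ of the parabola is a speed limit, because
$\psi(u)-u(1-u)=(u-c)^2$. Generalized packing uses the tangent at the top,
$c=1/2$. Packing and covering use the tangents at the two ends, $c=0$ and
$c=1$.

\paragraph{Other tangents:}
Lemma~\ref{area} applies unchanged to every $c$ in between, and each choice
gives an iteration bound by evaluating one elementary integral.

\end{document}
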